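\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Comparable motions of monotone NDS]
{A counting proof of the comparability theorems for monotone nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorems of Cheban and Liu on comparable and strongly comparable motions of monotone nonautonomous dynamical systems. A count of separated points in a fiber replaces the Ellis semigroup and the extension of the semiflow to a flow. The recurrence hypotheses in the original statements are too weak, and both statements have scalar linear counterexamples. We prove the original conclusions under corrected hypotheses on the base point, and show that these hypotheses are necessary over every base flow.
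\end{abstract}

\maketitle

\section{Introduction}\label{S1}

It is a classical question whether the equation
\begin{equation}\label{ode}
u'=f(t,u)
\end{equation}
has a solution that recurs in time in the same way as $f$. R. Sacker and G. Sell \cite{SS} and W. Shen and Y. Yi \cite{SY} studied it by means of skew-product flows over a compact minimal base.

B. A. Shcherbakov \cite{Shch} developed the comparability of motions by character of recurrence. This notion treats many kinds of recurrence at once and does not require a compact base.

J. Jiang and X.-Q. Zhao \cite[Proposition 3.1]{JZ} considered monotone, uniformly stable semiflows over a compact minimal base. They showed that the motion starting at the infimum of a fiber of an $\omega$-limit set approaches a copy of the base. S. Novo, R. Obaya and A. M. Sanz \cite{NOS}, also over a compact minimal base, brought in the continuous dependence of the fibers of a uniformly stable set on the base point.

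D. Cheban and Z. Liu \cite{CL} carried the construction of Jiang and Zhao to noncompact, nonminimal bases. Their main results, Theorems 5.8 and 5.10, concern systems satisfying conditions (C1)--(C3) below. They assert that the limiting motion is comparable with the base point $y_0$ if $y_0$ is positively Poisson stable, and strongly comparable if every point of the hull $H(y_0)$ is positively Poisson stable. The statements are used again in \cite{C17}. The argument of \cite{CL}, the only one we know in this generality, extends the semiflow on a limit set to a flow, proves negative distality, and uses the fact that an Ellis semigroup is then a group.

Our purpose is to give a direct proof. \emph{As printed, both theorems are false} (Examples \ref{ex1} and \ref{ex2}), so the hypotheses on $y_0$ have to be corrected.\footnote{Statements and numbering refer to the arXiv version of \cite{CL} of November 2017. We have not compared it with the journal version.} For comparability, $y_0$ must be Poisson stable in both directions, as the argument of \cite{CL} tacitly assumes. For strong comparability, the negative semi-trajectory of each point of $H(y_0)$ must come arbitrarily close to $y_0$. We keep all the other assumptions and all the conclusions, and we reach every base point for which the original assertions are true.

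The infimum construction and the two order comparisons that exploit it come from \cite{JZ,CL}, and the idea of using continuity of fibers comes from \cite{NOS}. The new step is Lemma \ref{count}, which gives the required continuity in one paragraph, over any base. Its use of largest separated sets is borrowed from the standard proof that an isometry of a compact metric space into itself is onto \cite[\S 1.6]{BBI}. No dynamical result is quoted in the proofs.

The plan is the following.

Section \ref{S2} fixes the notation and proves the routine facts about $\omega$-limit sets.

Section \ref{S3} contains the counting lemma and a lemma on one-point fibers.

Section \ref{S4} recalls the classes of recurrent motions and the two notions of comparability.

Section \ref{S5} proves the main results, Theorems \ref{T1} and \ref{T2}.

Section \ref{S6} applies them to \eqref{ode}, and shows by scalar linear equations that the hypotheses on $y_0$ are necessary (Theorem \ref{T3}).

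\section{NDS: notation and compactness}\label{S2}

Let $X$ and $Y$ be metric spaces, with both metrics written $\rho$. Neither is assumed compact or complete. A \emph{nonautonomous dynamical system} (NDS) consists of a continuous semiflow $(\pi^t)_{t\ge0}$ on $X$, a continuous flow $(\sigma^t)_{t\in\mathbb R}$ on $Y$, and a continuous surjection $h:X\to Y$ with $h\pi^t=\sigma^th$. An \emph{entire trajectory} is a continuous map $\gamma:\mathbb R\to X$ with $\pi^t\gamma(s)=\gamma(s+t)$ for $t\ge0$ and $s\in\mathbb R$.

For $M\subseteq X$ and $q\in Y$ put $M_q:=M\cap h^{-1}(q)$. We write $\Sigma_x^+:=\{\pi^tx:t\ge0\}$, denote $\omega$-limit sets by $\omega(\cdot)$, and put $\omega_q(x):=\omega(x)\cap h^{-1}(q)$. For $y\in Y$ let
\[
H(y):=\overline{\{\sigma^ty:t\in\mathbb R\}},\qquad
H^-(y):=\overline{\{\sigma^ty:t\le0\}}.
\]
Observe that $\sigma^{-t}H^-(y)\subseteq H^-(y)$ for $t\ge0$.

\begin{definition}
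A set $M\subseteq X$ is \emph{conditionally precompact} if every sequence $x_n\in M$ for which $h(x_n)$ converges has a convergent subsequence. Equivalently, $M\cap h^{-1}(Y')$ is relatively compact whenever $Y'$ is. If $M$ is also closed, it is \emph{conditionally compact}.
\end{definition}

A conditionally compact set $M$ has compact fibers. Moreover,
\begin{equation}\label{single}
M_q=\{z\},\quad z_n\in M,\quad h(z_n)\to q\qquad\Longrightarrow\qquad z_n\to z,
\end{equation}
because each subsequence of $z_n$ has a limit point, and this point lies in $M_q$.

\begin{definition}
A set $M\subseteq X$ is \emph{uniformly stable} if for every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. If $a\in M$, $x\in X_{h(a)}$ and $\rho(x,a)<\delta(\varepsilon)$, then $\rho(\pi^tx,\pi^ta)<\varepsilon$ for all $t\ge0$.
\end{definition}

The next facts are standard (cf.\ \cite[Theorem 3.3]{CL}).

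\begin{lemma}\label{basic}
Let $\Sigma_x^+$ be conditionally precompact, $K:=\omega(x)$ and $y:=h(x)$. Then $K$ is conditionally compact, $h(K)=\omega(y)$, and
\begin{equation}\label{inv}
\pi^tK_q=K_{\sigma^tq}\qquad(q\in Y,\ t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The set $K$ is closed. Let $z_n\in K$ with $h(z_n)$ convergent. Choose $t_n\ge0$ with $\rho(\pi^{t_n}x,z_n)<1/n$ and $\rho(\sigma^{t_n}y,h(z_n))<1/n$. Then $\pi^{t_n}x$ has a convergent subsequence, and hence so does $z_n$.

Continuity gives $h(K)\subseteq\omega(y)$ and $\pi^tK_q\subseteq K_{\sigma^tq}$. If $t_n\to+\infty$ and $\sigma^{t_n}y\to q$, then $\pi^{t_n}x$ has a limit point in $K_q$, so $h(K)=\omega(y)$. Finally, let $z=\lim\pi^{t_n}x\in K_{\sigma^tq}$ with $t_n\to+\infty$. Then $\sigma^{t_n-t}y\to q$, so $\pi^{t_n-t}x$ has a limit point $z'\in K_q$, and $\pi^tz'=z$.
\end{proof}

\section{Fibers of a uniformly stable $\omega$-limit set}\label{S3}

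In this section $K\subseteq X$ is any conditionally compact, uniformly stable set satisfying \eqref{inv}.

\begin{lemma}[Counting lemma]\label{count}
Let $y\in Y$ and $w\in K_y$. If $q_n\in H^-(y)$ and $q_n\to y$, then $\rho(w,K_{q_n})\to0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, there is $\varepsilon>0$ such that $\rho(w,z)\ge\varepsilon$ for all $n$ and all $z\in K_{q_n}$. Call points \emph{separated} if their mutual distances are at least $\delta(\varepsilon)$. Let $N(q)$ be the largest number of separated points in $K_q$, which is finite since $K_q$ is compact. Choose $T\ge0$ for which
\[
k:=N(\sigma^{-T}y)\quad\text{is as small as possible.}
\]
The set $\{q:N(q)\ge k\}$ is closed by conditional compactness, so it contains $H^-(y)$. In particular, $K_{\sigma^{-T}q_n}$ contains separated points $a_n^1,\dots,a_n^k$. Along a subsequence they converge to separated points $a^1,\dots,a^k\in K_{\sigma^{-T}y}$. Since $\pi^Ta_n^i\in K_{q_n}$, we have $\rho(w,\pi^Ta^i)\ge\varepsilon$. By \eqref{inv}, $w=\pi^Ta^0$ for some $a^0\in K_{\sigma^{-T}y}$, and uniform stability forces $\rho(a^0,a^i)\ge\delta(\varepsilon)$ for $i=1,\dots,k$. Thus $N(\sigma^{-T}y)\ge k+1$, a contradiction.
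\end{proof}

The second lemma is the familiar observation that uniform stability keeps distinct points apart in the past (cf.\ \cite{SS}).

\begin{lemma}\label{spread}
If $K_y$ is a single point and $y\in H^-(q)$, then $K_q$ has at most one point.
\end{lemma}

\begin{proof}
Let $a,b\in K_q$, and take $s_n\ge0$ with $\sigma^{-s_n}q\to y$. By \eqref{inv}, $a=\pi^{s_n}a_n$ and $b=\pi^{s_n}b_n$ with $a_n,b_n\in K_{\sigma^{-s_n}q}$. By \eqref{single}, $\rho(a_n,b_n)\to0$. Uniform stability now gives $\rho(a,b)<\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Recurrent motions and comparability}\label{S4}

\subsection{Classes of recurrence}

A point $y\in Y$ is \emph{positively} (respectively, \emph{negatively}) \emph{Poisson stable} if $\sigma^{t_n}y\to y$ for some $t_n\to+\infty$ (respectively, $t_n\to-\infty$). It is \emph{Poisson stable} if it is both. In the positive case $\omega(y)=H(y)$. In the negative case
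\begin{equation}\label{neg}
H^-(\sigma^ty)=H(y)\qquad(t\in\mathbb R),
\end{equation}
because $\sigma^{s+t_n}y\to\sigma^sy$ for each $s$. Conversely, if $y\in H^-(\sigma^{-T}y)$ for all $T\ge0$, then $y$ is negatively Poisson stable.

The point $y$ is \emph{almost recurrent} if for every $\varepsilon>0$ there is $l>0$ such that each closed interval of length $l$ contains a time $\tau$ with $\rho(\sigma^\tau y,y)<\varepsilon$. Stationary, periodic, quasi-periodic, Bohr and Levitan almost periodic, almost automorphic and Birkhoff recurrent points are all almost recurrent. We use these terms as in \cite[Section 4]{CL}.

Strong comparability will depend on the following property of $y$:
\begin{equation}\tag{R}
y\in H^-(q)\quad\text{for every }q\in H(y).
\end{equation}

\begin{remark}\label{remR}
1. Property (R) implies negative Poisson stability: take $q=\sigma^{-T}y$.

2. By \eqref{neg}, (R) holds if $H(y)$ is minimal and all its points are Poisson stable.

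3. An almost recurrent point is clearly Poisson stable, and it satisfies (R). Indeed, let $\sigma^{t_n}y\to q$ and $\varepsilon>0$. Pick $s_n\in[-l,0]$ with $\rho(\sigma^{t_n+s_n}y,y)<\varepsilon$. A limit point $s\le0$ of $s_n$ satisfies $\rho(\sigma^sq,y)\le\varepsilon$.
\end{remark}

\subsection{Comparability by character of recurrence}

\begin{definition}
An entire trajectory $\gamma$, or its initial point $\gamma(0)$, is \emph{comparable} with $y\in Y$ if $\sigma^{t_n}y\to y$ implies $\gamma(t_n)\to\gamma(0)$. It is \emph{strongly comparable} with $y$ if $\gamma(t_n)$ converges whenever $\sigma^{t_n}y$ does. Here $t_n$ ranges over all real sequences.
\end{definition}

In the notation of \cite{CL} these conditions read $\mathfrak N_y\subseteq\mathfrak N_{\gamma(0)}$ and $\mathfrak M_y\subseteq\mathfrak M_{\gamma(0)}$. As usual (see, e.g., \cite[Theorem 2.9]{C19}), we verify them by finding one-point fibers and applying \eqref{single}.

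\section{Monotone NDS: comparable motions and convergence to them}\label{S5}

Suppose that each fiber $X_y$ is partially ordered and that the relation $\le$ is closed in $X\times X$. For subsets of a fiber, $A\le B$ means that $a\le b$ for all $a\in A$ and $b\in B$. The assumptions of \cite{CL} are the following.
\begin{enumerate}
\item[(C1)] Each nonempty fiber $K_y$ of a conditionally compact set $K$ has an infimum and a supremum in $X_y$.
\item[(C2)] For each $x\in X$, the set $\Sigma_x^+$ is conditionally precompact and $\omega(x)$ is uniformly stable.
\item[(C3)] If $x_1\le x_2$, then $\pi^tx_1\le\pi^tx_2$ for all $t\ge0$.
\end{enumerate}
In \cite{CL} they are imposed on a subsystem with phase space $\mathcal S$, which we have renamed $X$. By (C2) and Lemma \ref{basic}, Section \ref{S3} applies to every $\omega$-limit set. Reversing the order preserves the assumptions, so a proof for infima also covers suprema.

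\subsection{Comparability and strong comparability}

\begin{lemma}\label{bound}
Assume {\rm(C2)} and {\rm(C3)}. Let $y$ be Poisson stable, let $x\in X_y$, and let $K$ be the $\omega$-limit set of any point of $X$. If $x\le K_y$, then $\omega_y(x)\le K_y$. If $x\ge K_y$, then $\omega_y(x)\ge K_y$.
\end{lemma}

\begin{proof}
Let $x\le K_y$, $w\in K_y$ and $z=\lim\pi^{t_n}x\in\omega_y(x)$. The points $q_n:=\sigma^{t_n}y$ tend to $y$, and they lie in $H^-(y)$ by \eqref{neg}. Lemma \ref{count} gives $w_n\in K_{q_n}=\pi^{t_n}K_y$ with $w_n\to w$. By (C3), $\pi^{t_n}x\le w_n$, and hence $z\le w$. The other case is symmetric.
\end{proof}

\begin{theorem}[Comparability]\label{T1}
Assume {\rm(C1)--(C3)}. Let $x_0\in X$, and let $y_0:=h(x_0)$ be Poisson stable. Let $\alpha$ be the infimum (respectively, the supremum) of $\omega_{y_0}(x_0)$. Then:
\begin{enumerate}
\item[(i)] $\omega_{y_0}(\alpha)$ is a single point $\gamma_{y_0}$, and $\gamma_{y_0}\le\alpha$ (respectively, $\gamma_{y_0}\ge\alpha$);
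\item[(ii)] $\omega(\alpha)$ contains exactly one entire trajectory $\gamma$ with $\gamma(0)=\gamma_{y_0}$, and $\gamma$ is comparable with $y_0$;
\item[(iii)] $\lim\limits_{t\to+\infty}\rho(\pi^t\alpha,\pi^t\gamma_{y_0})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K:=\omega(x_0)$ and $L:=\omega(\alpha)$. By Lemma \ref{basic}, both sets project onto $\omega(y_0)=H(y_0)$.

(i) Since $\alpha\le K_{y_0}$, Lemma \ref{bound} gives $L_{y_0}\le K_{y_0}$. As $\alpha$ is the greatest lower bound, $\alpha\ge L_{y_0}$. Lemma \ref{bound}, now applied with $L$ in place of $K$, gives $L_{y_0}\ge L_{y_0}$. Hence any two points of $L_{y_0}$ are equal.

(ii) By \eqref{neg} and Lemma \ref{spread}, $L_{\sigma^ty_0}$ is a single point $\gamma(t)$ for each $t\in\mathbb R$. By \eqref{single} and \eqref{inv}, $\gamma$ is an entire trajectory. It is unique, since any entire trajectory through $\gamma_{y_0}$ projects to $t\mapsto\sigma^ty_0$. If $\sigma^{t_n}y_0\to y_0$, then $\gamma(t_n)\to\gamma_{y_0}$ by \eqref{single}.

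(iii) Take $t_n\to+\infty$ with $\pi^{t_n}\alpha\to\gamma_{y_0}$. Then $\sigma^{t_n}y_0\to y_0$, so $\rho(\pi^{t_n}\alpha,\gamma(t_n))\to0$ by (ii). Let $\varepsilon>0$. Since $L$ is uniformly stable, for large $n$ we get $\rho(\pi^t\alpha,\gamma(t))<\varepsilon$ for all $t\ge t_n$.
\end{proof}

\begin{theorem}[Strong comparability]\label{T2}
Assume {\rm(C1)--(C3)}. Let $x_0\in X$, and let $y_0:=h(x_0)$ be positively Poisson stable and satisfy {\rm(R)}. Then the conclusions of Theorem \ref{T1} hold, $h$ maps $\omega(\alpha)$ homeomorphically onto $H(y_0)$, and $\gamma$ is strongly comparable with $y_0$.
\end{theorem}

\begin{proof}
Theorem \ref{T1} applies by Remark \ref{remR}. By (R) and Lemma \ref{spread}, the surjection $h:\omega(\alpha)\to H(y_0)$ is injective. Its inverse $\Gamma$ is continuous by \eqref{single}, and $\gamma(t)=\Gamma(\sigma^ty_0)$. So $\gamma(t_n)$ converges whenever $\sigma^{t_n}y_0$ does.
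\end{proof}

\begin{coro}\label{classes}
Assume {\rm(C1)--(C3)}, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $y_0$ is stationary, $\tau$-periodic, Levitan almost periodic, almost recurrent or Poisson stable;
\item[(b)] $H(y_0)$ is compact and $y_0$ is quasi-periodic, Bohr almost periodic, almost automorphic or Birkhoff recurrent.
\end{enumerate}
Then $\gamma$ has the same property as $y_0$, and the motion of $\alpha$ is asymptotic to $\gamma$.
\end{coro}

\begin{proof}
The properties in (a) are defined through the return times of the point, so they pass to a comparable motion. In case (b), Theorem \ref{T2} applies by Remark \ref{remR}. The map $\Gamma$ is uniformly continuous on the compact set $H(y_0)$, and therefore preserves each listed property.
\end{proof}

Compactness in (b) is automatic when $Y$ is complete.

\subsection{Convergence of the original motion}

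We also recover Theorems 5.13 and 5.16 of \cite{CL}, with the corrected hypotheses on $y_0$. They use one more assumption:
\begin{enumerate}
\item[(C4)] The infimum and the supremum in (C1) belong to $K_y$.
\end{enumerate}

\begin{coro}
If {\rm(C4)} is added to the hypotheses of Theorem \ref{T1} or Theorem \ref{T2}, then $\omega_{y_0}(x_0)=\{\gamma_{y_0}\}$ and $\rho(\pi^tx_0,\gamma(t))\to0$ as $t\to+\infty$.
\end{coro}

\begin{proof}
Now $\alpha\in\omega(x_0)$, so $\gamma_{y_0}\in\omega(\alpha)\subseteq\omega(x_0)$. The proof of Theorem \ref{T1}(iii) therefore works with $x_0$ in place of $\alpha$. It follows that $\omega(x_0)=\omega(\gamma_{y_0})\subseteq\omega(\alpha)$.
\end{proof}

\section{Applications}\label{S6}

\subsection{Monotone differential equations}

Let $f\in C(\mathbb R\times\mathbb R^d,\mathbb R^d)$, and let $Y=H(f)$ be its hull under time shifts in the compact-open topology. Suppose that the equations $u'=g(t,u)$, $g\in Y$, have unique solutions $\varphi(t,u,g)$ for $t\ge0$, continuous in $(t,u,g)$. Suppose also that $\varphi$ is nondecreasing in $u$ for the coordinatewise order. Then $\pi^t(u,g):=(\varphi(t,u,g),\sigma^tg)$ defines an NDS on $X=\mathbb R^d\times Y$ satisfying (C1) and (C3).

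\begin{theorem}
Suppose that every $\varphi(\cdot,u,g)$ is bounded on $[0,\infty)$ and every $\Sigma_x^+$ is uniformly stable. If $f$ is Poisson stable, then \eqref{ode} has a solution that is bounded on $\mathbb R$ and comparable with $f$. If $f$ also satisfies {\rm(R)}, this solution is strongly comparable with $f$.
\end{theorem}

\begin{proof}
Each $\Sigma_x^+$, and hence $\omega(x)$, lies in $Q\times Y$ for some compact $Q\subset\mathbb R^d$. To apply Theorems \ref{T1} and \ref{T2}, it remains to see that $\omega(x)$ is uniformly stable. Let $(v,g)=\lim(v_n,g_n)$ with $(v_n,g_n)\in\Sigma_x^+$, and let $|u-v|<\delta(\varepsilon/2)$. For large $n$ we have $|\varphi(t,u,g_n)-\varphi(t,v_n,g_n)|<\varepsilon/2$ for all $t\ge0$. In the limit, $|\varphi(t,u,g)-\varphi(t,v,g)|<\varepsilon$.
\end{proof}

\subsection{Scalar linear equations: necessity of the hypotheses}

Let $\sigma$ be any flow on a metric space $Y$, and let $c:Y\to[-1,1]$ be continuous. Denote by $\varphi(t,u,p)$ the solution of
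\begin{equation}\label{lin}
u'=c(\sigma^tp)-|c(\sigma^tp)|\,u\qquad(p\in Y)
\end{equation}
with initial value $u$. The right-hand side is nonpositive at $u=1$ and nonnegative at $u=-1$, so $[-1,1]$ is positively invariant. Also,
\begin{equation}\label{diff}
\varphi(t,u,p)-\varphi(t,v,p)=(u-v)\exp\Big(-\int_0^t|c(\sigma^sp)|\,ds\Big).
\end{equation}
Thus the fiber maps are increasing and do not expand distances. Hence \eqref{lin} generates an NDS on $X=[-1,1]\times Y$ satisfying (C1)--(C4).

\begin{lemma}\label{osc}
Let $y_0$ be positively Poisson stable. Suppose that $y_0\notin H^-(\sigma^{-T}q)$ for some $q\in H(y_0)$ and $T\ge0$. Then there are a function $c$ and times $\tau_n\to+\infty$ such that $\sigma^{\tau_n}y_0\to q$, while $\varphi(\tau_n,u,y_0)$ diverges for every $u\in[-1,1]$.
\end{lemma}

\begin{proof}
Put $p:=\sigma^{-T}q$ and $Z:=H^-(p)$. Since $y_0\notin Z$ and $\sigma^{-t}Z\subseteq Z$ for $t\ge0$, the positive semi-trajectory of $y_0$ misses $Z$. The map $t\mapsto\sigma^ty_0$ is injective, for otherwise $y_0$ would be periodic or stationary and $Z=H(y_0)$.

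Set $t_0:=0$. As $p\in\omega(y_0)$, we can choose successively $t_n>t_{n-1}+n^2$ with
\[
\rho(\sigma^{t_n+s}y_0,\sigma^sp)<1/n\qquad(-n^2\le s\le0).
\]
The compact arcs $J_n:=\{\sigma^ty_0:t_n-n^2\le t\le t_n\}$ are disjoint from each other and from $Z$, and $J_n$ lies within $1/n$ of $Z$. So each point outside $Z$ has a neighborhood meeting only finitely many arcs, and each point of $Z$ has a neighborhood missing any prescribed finite set of arcs. Consequently $Z\cup\bigcup_nJ_n$ is closed, and the function
\[
c:=0\ \text{ on }Z,\qquad c:=(-1)^n/n\ \text{ on }J_n
\]
is continuous on it. By Tietze's theorem it extends to a continuous $c:Y\to[-1,1]$.

For $t_n-n^2\le t\le t_n$, the equation over $y_0$ reads $u'=((-1)^n-u)/n$. Hence $|\varphi(t_n,u,y_0)-(-1)^n|\le2e^{-n}$. Put $\tau_n:=t_n+T$. Then $\sigma^{\tau_n}y_0\to q$, and
\[
\varphi(\tau_n,u,y_0)=\varphi\big(T,\varphi(t_n,u,y_0),\sigma^{t_n}y_0\big)
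\]
tends to $\varphi(T,1,p)$ along even $n$ and to $\varphi(T,-1,p)$ along odd $n$. These limits differ by \eqref{diff}.
\end{proof}

\begin{theorem}[Sharpness]\label{T3}
Let $y_0$ be a positively Poisson stable point of a flow on a metric space $Y$.
\begin{enumerate}
\item[(i)] Every NDS over $Y$ satisfying {\rm(C1)--(C3)} has a point of $X_{y_0}$ comparable with $y_0$ if and only if $y_0$ is Poisson stable.
\item[(ii)] Every such NDS has a point of $X_{y_0}$ strongly comparable with $y_0$ if and only if $y_0$ satisfies {\rm(R)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is given by Theorems \ref{T1} and \ref{T2}. If $y_0$ is not negatively Poisson stable, then $y_0\notin H^-(\sigma^{-T}y_0)$ for some $T\ge0$, and Lemma \ref{osc} applies with $q=y_0$. If (R) fails at $q$, it applies with $T=0$.
\end{proof}

Only positive times occur in Lemma \ref{osc}, so the failure does not depend on how motions are continued into the past. We finish by showing that both failures occur under the hypotheses printed in \cite{CL}. Let $Y$ be the compact space of $2$-Lipschitz functions $\mathbb R\to[0,1]$, with the compact-open topology and the shift flow.

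\begin{example}\label{ex1}
Take a dense sequence $g_n$ in $Y$ in which each term occurs infinitely often. Let $y_0$ vanish on $(-\infty,0]$. On $[1,\infty)$ place translates of the pieces $g_n|_{[-n,n]}$ one after another, with gaps of length one, and interpolate linearly on $[0,1]$ and on the gaps. Then $\omega(y_0)=Y$, so $y_0$ is positively Poisson stable. But $\sigma^ty_0\to0\ne y_0$ as $t\to-\infty$. By Theorem \ref{T3}(i), the statement of \cite[Theorem 5.8]{CL} fails at $y_0$.
\end{example}

\begin{example}\label{ex2}
Let $\theta(t):=1-2\operatorname{dist}(t,\mathbb Z)$ and $y_0(t):=\inf_{n\ge1}\theta(t/n!)$. Then $y_0\in Y$ and $y_0(0)=1$. The terms with $n\le m$ have period $m!$, so
\[
|y_0(t\pm m!)-y_0(t)|\le\frac{2}{m+1}\qquad(t\in\mathbb R).
\]
This inequality passes to every element of $H(y_0)$. Hence all points of $H(y_0)$ are Poisson stable, in both directions. On the other hand, $0\le y_0(t+n!/2)\le2|t|/n!$, so the stationary point $0$ belongs to $H(y_0)$ and (R) fails. By Theorem \ref{T3}(ii), the statement of \cite[Theorem 5.10]{CL} fails at $y_0$.
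\end{example}

\begin{remark}
The examples correspond to two steps in \cite{CL}. The proof of Lemma 5.6 there applies Corollary 2.17, which needs Poisson stability in both directions. The proof of Theorem 5.10 applies Lemma 5.6 to $\omega_q(\alpha_{y_0})$, whereas that lemma concerns $\omega_q(\alpha_q)$; here $\alpha_q:=\inf\omega_q(x_0)$.

Corollary \ref{classes} above confirms Corollaries 5.9 and 5.11 of \cite{CL}, except for the pseudo periodic and pseudo recurrent cases of the latter. Those were deduced from the printed form of Theorem 5.10, and we make no claim about them.
\end{remark}

\end{document}
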